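\documentclass[pdflatex]{sn-jnl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ntr}{N_{\mathrm{tr}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Non-Markovianity of dephased free fermions in guaranteed polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the computation of memory effects for free fermions with dephasing, whose state is a non-Gaussian average of Gaussian trajectories. A recent proposal evaluates Hilbert-Schmidt and R\'enyi-2 variants of the BLP and LFS measures from independently sampled trajectories. We show that it can require exponentially many trajectories, and that both variants can be positive for a Markovian semigroup. We then prove that the purity of any subsystem, and its sandwiched R\'enyi-2 divergence from a Gaussian state, can be computed to any accuracy in randomized polynomial time. This holds for number-conserving hopping on any graph, with loss, gain and on-site dephasing, for pure or mixed Gaussian initial states, and with a cost polynomial in the evolution time. For baths at uniform filling we obtain BLP- and LFS-type measures that vanish on all CP-divisible dynamics. For any Gaussian bath we obtain certified bounds on the von Neumann mutual information. If phase flips may act jointly on two modes, approximating the purity becomes NP-hard.}

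\maketitle

\section{Introduction}

An environment can store information about an open system and return it later. The Breuer--Laine--Piilo (BLP) measure detects this through revivals of the distinguishability of two states \cite{BLP}, and the Luo--Fu--Song (LFS) measure through revivals of the correlations with an ancilla \cite{LFS}. Both involve non-linear functions of a density matrix of exponential size.

When the dynamics is itself Gaussian, correlation matrices suffice. This has been used to define a covariance-based measure \cite{Chancellor}, to reconstruct time-local generators \cite{Coppola}, and to obtain explicit single-site measures \cite{Consiglio}. Dephasing is harder, because only the individual trajectories remain Gaussian. For this case Chiriac\`o \cite{Chiriaco} proposed replacing the trace distance and the entropy by quadratic expressions, evaluated from the overlaps of $\Ntr$ independent trajectories at a cost $\mathcal O(\Ntr^2L^3)$ for $L$ sites.

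That proposal leaves two problems. First, it does not bound $\Ntr$. Purities are typically exponentially small in $L$, and we show that $\Ntr$ must then in general be exponentially large; a related limitation of finite ensembles was noted in \cite{Ladewig}. Second, the quadratic quantities are not monotone under quantum channels, so their revivals need not indicate memory.

In this work we address both problems. We show that: \emph{(i)} weighted purities of the exact averaged state can be estimated to relative error $\varepsilon$ in a time polynomial in the size, the evolution time and $1/\varepsilon$; \emph{(ii)} a suitable weight makes the two measures monotone; \emph{(iii)} the same algorithm brackets the von Neumann mutual information of the original LFS measure; \emph{(iv)} no such algorithm exists for all Gaussian-preserving trajectories, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

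The method samples \emph{pairs} of trajectories in proportion to their overlap. Sampling of this kind is familiar from determinant Monte Carlo for R\'enyi entropies \cite{Grover}. Dephased fermions map to a non-Hermitian Hubbard model \cite{Medvedyeva}, and Hayata observed that their fidelities can be simulated without a sign problem \cite{Hayata}. These works give no mixing bound. Our bound adapts the single-defect transport argument, controlled by the signature of a quadratic form, that was introduced for counting common bases of two matroids \cite{OpenAI}; see also \cite{ChenLiu}. Related tools recently gave efficient algorithms for Hubbard models in equilibrium \cite{Rayudu}. What is new here is the treatment of real-time dissipative dynamics, including pure initial states and the continuous-time limit, and its use for non-Markovianity.

Section \ref{sec:model} defines the model and Section \ref{sec:measures} the measures. Section \ref{sec:main} contains the main theorem and the protocol. Section \ref{sec:tests} gives analytical tests, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

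\section{The model}\label{sec:model}

We consider $n$ fermionic modes. They comprise a system $S$ of $L$ sites, a bath $B$ and, when needed, an inert ancilla $A$. The total state obeys
\begin{equation}\label{eq:lind}
\dot\rho=-i[H,\rho]+\sum_\mu\mathcal D[\ell_\mu]\rho+\sum_i\gamma_i\,\mathcal D[\hat n_i]\rho,
\end{equation}
with $\mathcal D[\ell]\rho=\ell\rho\ell^\dagger-\frac12\{\ell^\dagger\ell,\rho\}$ and $H=\sum_{ij}h_{ij}c_i^\dagger c_j$. Each $\ell_\mu$ is a linear combination of annihilation operators (loss) or of creation operators (gain). We assume no locality. The coefficients may be piecewise constant in time, and the number of pieces counts towards the input size. Tracing out an initially uncorrelated bath gives the map $\Phi_t$ on $S$. The ladder of \cite{Chiriaco} is the case of two chains with hopping $t_\parallel$, rungs $t_\perp$ and dephasing $\gamma$ on $B$.

With $R_i=1-2\hat n_i$ we have $\mathcal D[\hat n_i]\rho=\frac14(R_i\rho R_i-\rho)$. Dephasing is therefore an average over phase flips $R_i$ that occur at Poisson rates $\gamma_i/4$. A record of flips is a trajectory.

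\subsection{Gaussian fermionic states}

Throughout, Gaussian states have no anomalous correlations and are specified by $C_{ij}=\langle c_j^\dagger c_i\rangle$. Let $\Gamma(X)=\bigoplus_k\wedge^kX$ be the second quantization of a matrix $X$. For $0<C<1$,
\begin{equation}\label{eq:gauss}
\rho_C=\det(1-C)\,\Gamma(M),\qquad M=\frac{C}{1-C}.
\end{equation}
Along a trajectory the state remains Gaussian \cite{BravyiKoenig}. A flip conjugates $C$ by a reflection, and between flips
\begin{equation}\label{eq:Cdot}
\dot C=-i[h,C]-\tfrac12\{G_++G_-,C\}+G_+,
\end{equation}
where $G_\pm\ge0$ are the gain and loss matrices. We let $\Lambda$ bound $\|h\|$, $\|G_\pm\|$ and all $\gamma_i$.

For a full-rank state $\sigma$ define
\begin{equation}
\langle X,Y\rangle_\sigma=\Tr\big(\sigma^{-1/2}X^\dagger\sigma^{-1/2}Y\big),\qquad\|X\|_\sigma^2=\langle X,X\rangle_\sigma .
\end{equation}
For positive operators this is non-negative and monotone in each argument. If $\sigma$ is Gaussian, $\Tr\,\Gamma(X)=\det(1+X)$ gives
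\begin{equation}\label{eq:overlap}
\langle\rho_C,\rho_{C'}\rangle_\sigma=\frac{\det(1-C)\det(1-C')}{\det(1-C_\sigma)}\det\!\big(1+M_\sigma^{-1/2}MM_\sigma^{-1/2}M'\big).
\end{equation}
For maximally mixed $\sigma$ this is the overlap formula of \cite{Chiriaco}, times the Hilbert space dimension.

\section{Non-Markovianity measures}\label{sec:measures}

For a function $f$ and times $t_0<\dots<t_T$, the total revival is
\begin{equation}
\mathcal R[f]=\sum_j\max\{0,f(t_{j+1})-f(t_j)\}.
\end{equation}
The BLP and LFS measures are suprema of $\mathcal R$ over time grids and initial states, with $f$ the trace distance or the mutual information $I(S\!:\!A)$. As in the protocols of \cite{Chiriaco}, we evaluate revivals for given initial states. We call the dynamics Markovian if it is CP-divisible \cite{RHP}, that is, if for $t'>t$ there is a channel $\Psi$ with $\Phi_{t'}=\Psi\Phi_t$.

\paragraph{Unweighted quadratic measures}
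Ref.~\cite{Chiriaco} uses $d_2^2=\frac12\Tr(\rho_p-\rho_q)^2$ and $I_2=\Tr\rho_S^2+\Tr\rho_A^2-\Tr\rho_{SA}^2$. Contrary to its Appendix A, $d_2$ is not contractive under general non-unital channels \cite{Ozawa}. To see this, let $\rho_p$ and $\rho_q$ have the first site filled and empty, respectively, with the other sites maximally mixed. Constant loss on those other sites makes $d_2$ grow from $2^{-(L-1)/2}$ to $1$. Similarly, equal loss and gain on one site maximally entangled with $A$ makes $I_2$ grow from $0$ to $3/4$. Both evolutions are semigroups.

\paragraph{Weighted quadratic measures}
Every channel $\Psi$ satisfies $\|\Psi X\|_{\Psi\sigma}\le\|X\|_\sigma$ \cite{Petz}. We therefore choose a reference state $\sigma_0$, set $\sigma_t=\Phi_t(\sigma_0)$, and define
\begin{equation}\label{eq:measures}
d_\sigma(t)=\tfrac1{\sqrt2}\|\rho_p(t)-\rho_q(t)\|_{\sigma_t},\qquad
J(t)=\ln\|\rho_{SA}(t)\|^2_{\sigma_t\otimes\rho_A},
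\end{equation}
where $\rho_{SA}(0)$ is a Gaussian purification of $\sigma_0$. Since $\ln\|\rho\|_\sigma^2$ is the sandwiched R\'enyi-2 divergence \cite{Renyi}, $J$ is a R\'enyi-2 mutual information. By the inequality above, $\mathcal R[d_\sigma]=\mathcal R[J]=0$ for every Markovian dynamics.

To compute these quantities we need $\sigma_t$ to be Gaussian. Suppose that the bath starts at uniform filling, $C_B=\nu\cdot1$ with $0<\nu<1$, and that $G_+=\nu(G_++G_-)$; the latter holds trivially without loss and gain. Then $C=\nu\cdot1$ is stationary along every trajectory, so $\sigma_t$ can be taken constant. This covers the ladder at any $t_\parallel,t_\perp,\gamma$. At $\nu=1/2$ we recover $d_\sigma=2^{L/2}d_2$.

\section{Non-Markovianity in dephased fermionic systems}\label{sec:main}

All these quantities are built from weighted overlaps, which our main result computes. We count arithmetic operations and standard functions of matrices of polynomial size.

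\begin{thm}\label{thm:main}
Evolve two Gaussian states, pure or mixed, under Eq.~\eqref{eq:lind} for a time $t$. Let $\rho_p,\rho_q$ be their reduced states on any set $O$ of modes. Let $\sigma$ be a Gaussian state on $O$ with $\nu\le C_\sigma\le1-\nu$. For $\varepsilon,\eta\in(0,1)$, a classical randomized algorithm returns $\hat Z$ such that
\begin{equation}\label{eq:guarantee}
\big|\hat Z-\langle\rho_p,\rho_q\rangle_\sigma\big|\le\varepsilon\,\|\rho_p\|_\sigma\|\rho_q\|_\sigma
\end{equation}
with probability at least $1-\eta$. Its cost is polynomial in $n$, $\Lambda t$, $1/\nu$, $1/\varepsilon$ and $\ln(1/\eta)$.
\end{thm}

For $\rho_p=\rho_q$ the error is relative, however small the purity. In particular, the R\'enyi-2 entropy of any subsystem is obtained to additive error $\mathcal O(\varepsilon)$. The protocol is as follows.

\emph{(i)}. Set $\delta=\varepsilon\nu/(80n)$ and divide $[0,t]$ into $N_t$ bins, with $N_t$ given in Appendix \ref{app:reg}. Introduce one bit for each mode, each bin and each of the two states, so that there are $m\le2nN_t$ bits. The value $x_k=1$ means that the mode is flipped at the end of the bin. Its prior probability is $\theta_k=\frac12(1-e^{-\frac12\int\gamma_i\,dt})$, with the integral taken over the bin. Discard bits with $\theta_k=0$, and call the product prior $P(x)$.

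\emph{(ii)}. To evaluate a string $x$, propagate the two correlation matrices, restrict them to $O$, and replace each $C$ by $(1-2\delta)C+\delta$. Let $w(x)$ be their overlap \eqref{eq:overlap}.

\emph{(iii)}. For each $k$, sample $\pi_k(x)\propto P(x)w(x)$ restricted to $x_{k+1}=\dots=x_m=0$. To do so, start at $x=0$ and repeatedly resample a randomly chosen free bit from its conditional distribution.

\emph{(iv)}. From independent runs obtain an estimate $\hat p_k$ of $\pi_k(x_k=0)$.

\emph{(v)}. Return $\hat Z=w(0)\prod_k(1-\theta_k)/\hat p_k$.

The last two steps are the usual reduction of counting to sampling \cite{JVV}. The essential point is that step \emph{(iii)} converges quickly.

\begin{thm}\label{thm:gap}
Each Markov chain in step (iii) has spectral gap at least $\delta^4/(32m^3)$.
\end{thm}

Appendices \ref{app:det} and \ref{app:gap} prove Theorem \ref{thm:gap}. Appendix \ref{app:end} completes the proof of Theorem \ref{thm:main}.

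\subsection{BLP measure}

Apply Theorem \ref{thm:main} with accuracy $\varepsilon^2$ to the three terms of $d_\sigma^2$, and replace a negative result by zero. The estimate obeys
\begin{equation}\label{eq:BLPerr}
|\hat d_\sigma(t)-d_\sigma(t)|\le\tfrac{\varepsilon}{\sqrt2}\big(\|\rho_p(t)\|_{\sigma_t}+\|\rho_q(t)\|_{\sigma_t}\big).
\end{equation}
The error is measured against the norms at time $t$, which may be exponentially smaller than the initial ones. We thus obtain a relative error whenever $d_\sigma$ is at least an inverse polynomial times these norms. The error in $\mathcal R[d_\sigma]$ is at most twice the sum of the errors at the grid points. With $\sigma$ maximally mixed, the same statements hold for $d_2$ and any Gaussian bath.

\subsection{LFS measure}

Taking $O=S\cup A$ and the reference $\sigma_t\otimes\rho_A$ gives $J(t)$ to additive error $\mathcal O(\varepsilon)$. Hence $\mathcal R[J]$ can be computed to additive error $\varepsilon$ in polynomial time, also in the number $T$ of time steps.

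For an arbitrary Gaussian bath, $\sigma_t$ need not be Gaussian. We can nevertheless bound the original LFS measure. The correlation matrix $\bar C$ of the averaged state is easy to compute: it obeys Eq.~\eqref{eq:Cdot} with each off-diagonal entry damped at the additional rate $(\gamma_i+\gamma_j)/2$. Let $I_G$ be the von Neumann mutual information of the Gaussian state $\rho_{\bar C}$. For $O=S$ or $SA$ define $\Delta_O=\ln\|\rho_O\|^2_{\sigma_O}$, where $\sigma_O$ is Gaussian with correlation matrix $(1-2\nu)\bar C_O+\nu$. Theorem \ref{thm:main} computes $\Delta_O$ for any inverse-polynomial $\nu$.

\begin{prop}\label{prop:LFS}
For any Gaussian initial state, $I_G-\Delta_S\le I(S\!:\!A)\le I_G+\Delta_{SA}$. Consequently
\begin{equation}
\mathcal N_{\mathrm{LFS}}\ge\sum_j\max\big\{0,\,I_G(t_{j+1})-\Delta_S(t_{j+1})-I_G(t_j)-\Delta_{SA}(t_j)\big\}.
\end{equation}
Without dephasing, $\Delta_O\le2n\nu$.
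\end{prop}

\begin{proof}
Let $S_G$ be the entropy of $\rho_{\bar C_O}$. Gaussian states maximize the entropy at fixed correlations, so $S_{vN}(\rho_O)\le S_G$. Since $\ln\sigma_O$ is quadratic, $-\Tr\rho_O\ln\sigma_O=-\Tr\rho_{\bar C_O}\ln\sigma_O\ge S_G$. The relative entropy is at most the sandwiched R\'enyi-2 divergence \cite{Renyi}, and therefore $S_{vN}(\rho_O)\ge S_G-\Delta_O$. Apply both bounds to $S$ and $SA$, noting that $\rho_A$ is exactly Gaussian. Without dephasing $\rho_O=\rho_{\bar C_O}$, and a mode-by-mode comparison gives $\rho_O\le(1-\nu)^{-n}\sigma_O$. Thus $\Delta_O\le-n\ln(1-\nu)\le2n\nu$.
\end{proof}

The width of this bracket is a computed error bar. We do not claim that it is small at strong dephasing.

\section{Analytical tests}\label{sec:tests}

\paragraph{Independent trajectories}
In the ladder, start with $B$ empty and $S$ in the state $\prod_{j=1}^{L/2}2^{-1/2}(c^\dagger_{2j-1}+c^\dagger_{2j})|0\rangle$. Set $t_\parallel=0$. Swap the chains with a rung pulse, dephase $B$ for a time $\tau$, and swap them back. The purity of $S$ is then
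\begin{equation}
Z=\big[(1+e^{-2\gamma\tau})/2\big]^{L/2}.
\end{equation}
The bath ends empty, so in any unravelling into pure states each trajectory leaves $S$ pure. The estimator $\Ntr^{-2}\sum_{\alpha,\beta}\Tr\rho_\alpha\rho_\beta$ of \cite{Chiriaco} is therefore at least $1/\Ntr$. To be accurate within a factor of two, it needs $\Ntr\ge1/(2Z)$.

Dropping the terms $\alpha=\beta$ does not cure this. Phase-flip trajectories are here either equal or orthogonal, so the remaining sum is non-zero with probability at most $\Ntr^2Z$. Theorem \ref{thm:main} treats the same instance in polynomial time.

\paragraph{An extensive revival}
Take the static ladder with $t_\parallel=0$ and $\nu=1/2$. On each rung, the reduced Heisenberg evolution multiplies $c$ and $c^\dagger$ by $a(t)$, and $2\hat n-1$ by $(1+u(t))/2$, where
\begin{equation}
\ddot a+\tfrac\gamma2\dot a+t_\perp^2a=0,\qquad\ddot u+\tfrac\gamma2\dot u+4t_\perp^2u=0,
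\end{equation}
with $a(0)=u(0)=1$ and $\dot a(0)=\dot u(0)=0$. Expanding $\rho_{SA}$ in Majorana monomials gives
\begin{equation}
J(t)=L\ln\big[1+2a^2+(1+u)^2/4\big].
\end{equation}
For $0<\gamma<4t_\perp$ the bracket equals $\frac54+\frac u2+\mathcal O(e^{-\gamma t/2})$, and $u$ oscillates with envelope $e^{-\gamma t/4}$. The monotone quantity $J$ thus has revivals proportional to $L$.

\paragraph{Correlated dephasing}
Theorem \ref{thm:main} also holds for circuits of number-conserving Gaussian unitaries and independent single-mode flips, since the proof proceeds through such circuits. This restriction on the noise is essential.

\begin{prop}\label{prop:hard}
Allow such circuits to contain also joint flips $R_iR_j$ of two modes, applied with probability $1/2$. There is a constant $c>0$ such that approximating the output purity within a factor $e^{cn}$ is NP-hard, even for Fock inputs.
\end{prop}

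The proof is in Appendix \ref{app:hard}. All trajectories of these circuits are Gaussian, so this property alone does not make quadratic measures tractable.

\section{Conclusions}\label{sec:concl}

We have proved that weighted purities of dephased free fermions can be computed to relative accuracy in polynomial time. This replaces a protocol whose cost can be exponential. It also yields measures that cannot signal memory in a Markovian evolution, and certified bounds on the LFS measure for any Gaussian bath.

Several limitations remain. Our polynomial has a high degree, and we have not tested the algorithm numerically. We do not compute the trace distance or maximize over initial states, and a vanishing revival does not prove Markovianity. The measures \eqref{eq:measures} require a Gaussian reference trajectory. Finally, the proof uses particle number. It extends by a particle-hole transformation to any conserved charge $\sum_i\pm\hat n_i$, but it does not cover general pairing terms.

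\begin{appendices}

\section{Regularization and time discretization}\label{app:reg}

An inverse-polynomial error in trace norm would swamp an exponentially small purity. Both approximations must therefore be controlled in relative terms.

\paragraph{Regularization}
The replacement $C\to(1-2\delta)C+\delta$ is the action on Gaussian states of the channel $e^{\tau\mathcal G}$, where
\[
\mathcal G=\sum_{i\in O}\big(\mathcal D[c_i]+\mathcal D[c_i^\dagger]\big),\qquad\tau=-\tfrac12\ln(1-2\delta)\le2\delta .
\]
The generator does not depend on the single-particle basis, so we use the eigenmodes of $\sigma$, with $\mu_i$ the eigenvalues of $M_\sigma$. On $\tilde X=\sigma^{-1/4}X\sigma^{-1/4}$ it acts as
\[
\tilde X\mapsto\sum_i\big(\mu_i^{1/2}c_i\tilde Xc_i^\dagger+\mu_i^{-1/2}c_i^\dagger\tilde Xc_i-\tilde X\big).
\]
Since $\|X\|_\sigma=\|\tilde X\|_2$ and $\mu_i^{1/2}+\mu_i^{-1/2}\le1/\nu$, we get $\|\mathcal GX\|_\sigma\le(2n/\nu)\|X\|_\sigma$. Write $\rho^\delta=e^{\tau\mathcal G}\rho$. Then $\|\rho^\delta-\rho\|_\sigma\le(e^{\varepsilon/20}-1)\|\rho\|_\sigma$, so $Z^\delta=\langle\rho_p^\delta,\rho_q^\delta\rangle_\sigma$ satisfies
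\begin{equation}\label{eq:A1}
\big|Z^\delta-\langle\rho_p,\rho_q\rangle_\sigma\big|\le(e^{\varepsilon/10}-1)\|\rho_p\|_\sigma\|\rho_q\|_\sigma .
\end{equation}

\paragraph{Comparison of Gaussian states}
Let $C$ and $\tilde C$ have spectra in $[\delta,1-\delta]$. Then $\delta^n\le\rho_C\le1$. If moreover $\|C-\tilde C\|\le s\delta$ with $s\le1/2$, we claim that
\begin{equation}\label{eq:A2}
\rho_{\tilde C}\le e^{4ns}\rho_C .
\end{equation}
Indeed, $x/(1-x)$ is operator monotone and $\tilde C\le C+s\delta$, so $\tilde M\le\frac{1+s}{1-s}M$. The map $\Gamma$ is monotone on positive matrices, and $\det(1-\tilde C)\le(1+s)^n\det(1-C)$. Equation \eqref{eq:gauss} gives the factor $[(1+s)^2/(1-s)]^n\le e^{4ns}$.

\paragraph{Discretization}
Move each flip of a trajectory to the end of its bin, of length $\Delta t$. The $R_i$ commute and square to one, so only the parities matter. These are independent bits with the probabilities $\theta_k\le1/2$ of step \emph{(i)}.

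Equation \eqref{eq:Cdot} gives $\|\dot C\|\le5\Lambda$, and its flow does not increase the operator norm of a difference. In a bin with no flips the two evolutions coincide. In any other bin, each is within $5\Lambda\Delta t$ of the evolution consisting of the flips alone. For a trajectory with at most $r$ flips, the final correlation matrix thus changes by at most $10\Lambda r\Delta t$. Choose
\[
\beta=\frac{\varepsilon\delta^n}{40},\qquad r=\lceil n\Lambda t+\log_2(1/\beta)\rceil,\qquad N_t=\Big\lceil\frac{1600\,n\Lambda t\,r}{\varepsilon\delta}\Big\rceil .
\]
The number of flips is Poisson with mean at most $n\Lambda t/4$. It exceeds $r$ with probability at most $e^{n\Lambda t/4}2^{-r}\le\beta$. Otherwise Eq.~\eqref{eq:A2} applies with $4ns\le\varepsilon/40$. If $\bar\rho$ is the average of the regularized discretized trajectories, then
\[
\rho^\delta\le e^{\varepsilon/40}\bar\rho+\beta\le(e^{\varepsilon/40}+\beta\delta^{-n})\bar\rho\le e^{\varepsilon/20}\bar\rho .
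\]
The same holds with $\rho^\delta$ and $\bar\rho$ exchanged. Hence $\bar Z=\sum_xP(x)w(x)=\langle\bar\rho_p,\bar\rho_q\rangle_\sigma$ obeys
\begin{equation}\label{eq:A3}
e^{-\varepsilon/10}Z^\delta\le\bar Z\le e^{\varepsilon/10}Z^\delta .
\end{equation}

\section{Determinantal structure of the overlaps}\label{app:det}

\paragraph{Dilation}
Over one bin, Eq.~\eqref{eq:Cdot} maps $C$ to $XCX^\dagger+Y$ with $0\le Y\le1-XX^\dagger$. This map is realized by the unitary
\[
\begin{pmatrix}X&(1-XX^\dagger)^{1/2}\\(1-X^\dagger X)^{1/2}&-X^\dagger\end{pmatrix}
\]
acting on the modes together with $n$ fresh ones in a suitable Gaussian state. A trajectory is therefore the restriction to $O$ of $U\varrho U^\dagger$. Here $\varrho$ is Gaussian on $O\cup E$, and $U$ is a product of Gaussian unitaries and factors $R^{x_k}$. The regularization commutes with unitaries and restrictions, so we may apply it to $\varrho$. The spectrum of its correlation matrix then lies in $[\delta,1-\delta]$.

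Define $U'$ and $\varrho'$ on $O\cup E'$ in the same way for the second state, with $E'$ disjoint from $E$. Order the modes as $E,O,E'$ and extend each operator by the identity. Then
\begin{equation}\label{eq:B1}
w(x)=\Tr\big[U'\varrho'U'^\dagger\sigma^{-1/2}U\varrho U^\dagger\sigma^{-1/2}\big]=\|\mathsf T\|_2^2,\qquad
\mathsf T=\varrho'^{1/2}U'^\dagger\sigma^{-1/2}U\varrho^{1/2}.
\end{equation}
Up to a constant, $\mathsf T$ is a product of operators $\Gamma(\cdot)$ and of one factor $1$ or $R=1-2d^\dagger d$ for each bit, where $d$ is the mode concerned.

\paragraph{Defects}
Give each bit $k$ a pair of slots $k0$ and $k1$. For any set $\mathsf Y$ of slots, define $\mathsf T(\mathsf Y)$ by choosing the $k$-th factor as follows:
\[
\begin{array}{c|cccc}
\text{occupied slots}&\{k0\}&\{k1\}&\text{none}&\text{both}\\\hline
\text{factor}&1&R&\sqrt2\,d^\dagger&\sqrt2\,d
\end{array}
\]
Set $w(\mathsf Y)=\|\mathsf T(\mathsf Y)\|_2^2$. Sets with one slot in each pair are called regular and are identified with bit strings. Give slot $k0$ the weight $1-\theta_k$ and slot $k1$ the weight $\theta_k$. Let $F(\mathsf Y)$ be $w(\mathsf Y)$ times the weights of its slots, so that $F(x)=P(x)w(x)>0$. We establish two properties.

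\medskip\noindent\textbf{(D)} Let $K=4/\delta^2$. Then $w(\mathsf Y)\le Kw(x)$ whenever $\mathsf Y$ is obtained from a regular $x$ by changing one bit, or by emptying one pair and filling another.

\medskip\noindent\textbf{(S)} The polynomial $q(z)=\sum_{|\mathsf Y|=m}F(\mathsf Y)\prod_{j\in\mathsf Y}z_j$ is stable: it does not vanish when all variables have positive imaginary part.

\paragraph{Proof of (D)}
At any stage of a regular trajectory, the state $\varrho_1$ is Gaussian with correlation spectrum in $[\delta,1-\delta]$. By Eq.~\eqref{eq:gauss}, $\varrho_1^{-1/2}d\varrho_1^{1/2}$ is an annihilation operator of norm at most $\delta^{-1/2}$, and the analogous statement holds for $d^\dagger$. Hence
\[
d\varrho_1d^\dagger\le\varrho_1/\delta,\qquad d^\dagger\varrho_1d\le\varrho_1/\delta .
\]
Since $dR=-d$ and $d^\dagger R=d^\dagger$, the right-hand sides may be replaced by $R\varrho_1R/\delta$. Each defect can thus be replaced by either regular factor at the cost of $2/\delta$. From $R=dd^\dagger-d^\dagger d$ we also get
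\[
R\varrho_1R\le2\big(dd^\dagger\varrho_1dd^\dagger+d^\dagger d\varrho_1d^\dagger d\big)\le4\varrho_1/\delta^2,
\]
and the reverse comparison follows by applying this to $R\varrho_1R$. Later steps preserve the operator order, and the trace in Eq.~\eqref{eq:B1} is monotone in both evolved states. Replacing the defects in chronological order proves (D).

\paragraph{Proof of (S)}
Add a copy $\tilde c_j$ of each of the $N$ modes of $E\cup O\cup E'$, and let $\Omega=\prod_j(c_j^\dagger+\tilde c_j^\dagger)|0\rangle$. Then $w(\mathsf Y)=\|\mathsf T(\mathsf Y)\Omega\|^2$. Multiples of Slater determinants, such as $\Omega$, are preserved by the operators $\Gamma(\cdot)$ and by linear creation operators.

Apply the factors of $\mathsf T$ to $\Omega$ in order, treating each bit as follows. Write the current vector as $\psi=\psi_0+d^\dagger\psi_1$, where $\psi_0$ and $\psi_1$ do not contain $d$. Introduce two empty modes $f_0,f_1$ for the slots, and put $g=(f_1-f_0)/\sqrt2$ and $g'=(f_1+f_0)/\sqrt2$. Exchange the modes $d$ and $g$, and then apply $\sqrt2(d^\dagger+g'^\dagger)$. The result is again a multiple of a Slater determinant, and it equals
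\[
\sqrt2(d^\dagger+g'^\dagger)(\psi_0+g^\dagger\psi_1)=\sqrt2\,d^\dagger\psi+f_0^\dagger\psi+f_1^\dagger R\psi+\sqrt2\,f_0^\dagger f_1^\dagger d\psi .
\]
The final vector has $N+m$ particles, and its component with slot occupation $\mathsf Y$ is $\pm\mathsf T(\mathsf Y)\Omega$. Let $V$ be its matrix of orbitals, with each slot row multiplied by the square root of the slot weight. For $|\mathsf Y|=m$,
\begin{equation}\label{eq:B2}
F(\mathsf Y)=\sum_{\mathsf H}|\det V_{\mathsf Y\cup\mathsf H}|^2,
\end{equation}
where $\mathsf H$ ranges over the $N$-element sets of non-slot modes.

By the Cauchy--Binet formula, the squared maximal minors of $V$ are the coefficients of $\det(V^\dagger\mathrm{diag}(z)V)$. This polynomial is stable, because the matrix has positive definite imaginary part when all $\mathrm{Im}\,z_j>0$. We use the following standard facts \cite{Stable}. Identifying variables, setting a variable to zero, and differentiating in a non-negative direction each give a stable polynomial or zero. Furthermore, the matrix of a stable quadratic form with non-negative coefficients has at most one positive eigenvalue.

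Identify all non-slot variables with $z_*$, differentiate $N$ times in $z_*$, and set $z_*=0$. The result is $N!\,q$, which proves (S).

\section{Proof of the spectral gap}\label{app:gap}

The recursive transport below follows the strategy of \cite{OpenAI}. Property (D) allows us to turn it into a bound for single-bit updates, so the algorithm never visits a defect.

We may assume that $F(\mathsf Y)>0$ whenever $|\mathsf Y|=m$. Indeed, a generic perturbation of $V$ in Eq.~\eqref{eq:B2} achieves this and preserves (S). It preserves (D) with $K+o(1)$, and the final inequality passes to the limit. Both properties are also inherited when some bits are fixed.

Let $g$ be a real function of the bit strings. For an edge $\{x,x'\}$ of the hypercube set $c=F(x)F(x')/(F(x)+F(x'))$. Let $D_k$ be the sum of $c\,(g(x)-g(x'))^2$ over the edges in direction $k$. Fix a bit $e$. Let $Z_b$ be the total weight of the strings with $x_e=b$, and let $\bar g_b$ be the weighted mean of $g$ over them. We will prove that
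\begin{equation}\label{eq:C1}
Z_1(\bar g_1-\bar g_0)^2\le2K^2m\sum_kD_k .
\end{equation}

\paragraph{Classes}
Label the other pairs $1,\dots,m-1$. For $s\in\{0,1\}^j$, a \emph{base} is a set of slots in which pair $e$ is empty, each pair $i\le j$ contains only the slot $s_i$, and each pair $i>j$ contains exactly one slot. The \emph{terminals} of $s$ are $e0,e1,1,\dots,j$. Adding a terminal to a base means occupying the slot $e0$, the slot $e1$, or the free slot of the indicated pair.

Extend $g$ to a set with pair $e$ empty and pair $i$ full by using its value at the string with $x_e=x_i=0$ and the same other bits. For terminals $u,v$ and a pair $l>j$, define:
\begin{itemize}
\item $z_u(s)$ and $\zeta_u(s)$, the sums of $F$ and of $Fg$ over all bases with $u$ added;
\item $W^l_{uv}(s)$, the sum of $F$ over the distinct sets obtained from a base by emptying pair $l$ and adding both $u$ and $v$, with $W^l_{uu}=0$.
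\end{itemize}

Let $k=j+1$. For the terminals of $s$, the quantities $z_u$, $\zeta_u$ and $W^l_{uv}$ with $l>k$ are the sums of their values at $s0$ and $s1$. The new terminal $k$ fills its pair regardless of $s_k$. Hence $z_k$, $\zeta_k$ and $W^l_{uk}$ take \emph{the same value} at $s0$ and at $s1$. Write $y(s)=z_k(s0)=z_k(s1)$.

\paragraph{Potentials}
Set $h_{e0}=-1/Z_0$ and $h_{e1}=1/Z_1$. A terminal keeps its potential when $s$ is extended. For the new terminal $k$ put
\[
h_k(s0)=-\frac{\phi(s)}{y(s)},\qquad h_k(s1)=\frac{\phi(s)}{y(s)},\qquad\phi(s)=\sum_uh_uz_u(s0),
\]
where the sum runs over the terminals of $s$. By induction, $\sum_uh_uz_u(s)=0$ for every $s$. In particular, the sum defining $\phi(s)$ equals $-\phi(s)$ when $s0$ is replaced by $s1$.

Define $Q_l(s)=-\sum_{u,v}h_uh_vW^l_{uv}(s)$. The two potentials of a new terminal are opposite, so its contributions cancel between $s0$ and $s1$. Therefore
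\begin{align}
\sum_{|s|=j}\sum_uh_u\zeta_u(s)&=\bar g_1-\bar g_0&&\text{for all }j,\label{eq:C2}\\
\sum_{|s|=j}Q_l(s)&=\frac{2W^l_{e0,e1}(\emptyset)}{Z_0Z_1}&&\text{for }j<l.\label{eq:C3}
\end{align}

\paragraph{The quadratic inequality}
Fix $s$ and $k=|s|+1$. Apply to $q$ the derivative in the slot $s_i$ for each $i<k$, and the sum of the two slot derivatives for each $i>k$. Then set the differentiated variables to zero. By (S) we obtain a stable quadratic form in the terminals of $s$ and the slots $k0,k1$. Up to a factor of two, its matrix has the entries $W^k_{uv}(s)$ at $(u,v)$, $z_u(sb)$ at $(u,kb)$, and $y(s)$ at $(k0,k1)$, with zero diagonal. Its Gram matrix on the vector $h$ and the two slot directions is
\[
\begin{pmatrix}-Q_k&\phi&-\phi\\\phi&0&y\\-\phi&y&0\end{pmatrix}.
\]
This matrix has at most one positive eigenvalue, and its lower block has eigenvalues $\pm y$. Its determinant $y(Q_ky-2\phi^2)$ is thus non-negative, which gives $2\phi^2/y\le Q_k$.

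Property (D) implies $W^k_{e0,e1}(\emptyset)\le K\theta_eZ_0$. Using the additivity of $z_k$, Eq.~\eqref{eq:C3} and $\theta_e\le1/2$, we find
\begin{equation}\label{eq:C4}
\sum_{|s|=m-1}h_k^2z_k(s)=\sum_{|s|=k-1}\frac{2\phi(s)^2}{y(s)}\le\frac{2W^k_{e0,e1}(\emptyset)}{Z_0Z_1}\le\frac K{Z_1}.
\end{equation}

\paragraph{The last level}
For $|s|=m-1$ each class consists of one set; call the value of $g$ on it $g_u(s)$. Write $(b,s)$ for the string with $x_e=b$ and remaining bits $s$. Equation \eqref{eq:C2} and $\sum_uh_uz_u=0$ give
\[
\bar g_1-\bar g_0=\sum_u\sum_sh_uz_u(s)\,[g_u(s)-g(0,s)].
\]
The term $u=e0$ vanishes. We bound the others by the Cauchy--Schwarz inequality in $s$.

For $u=e1$ we have $\sum_sh_u^2z_u=1/Z_1$. By (D), $F(1,s)\le KF(0,s)$, so $F(1,s)\le(1+K)c$ on the corresponding edge. This term is at most $\sqrt{(1+K)D_e/Z_1}$ in modulus.

For $u=k$ the bracket vanishes unless $s_k=1$. In that case it is the difference of $g$ across an edge in direction $k$ with $x_e=0$, and each such edge occurs once. Let $w_0,w_1$ be the values of $w$ at its ends, and let $P'$ be the prior of the bits other than $e$ and $k$. By (D) and the definition of $c$,
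\[
z_k(s)\le K\theta_k(1-\theta_k)P'\min(w_0,w_1)\le\frac{Kc}{1-\theta_e}\le2Kc .
\]
With Eq.~\eqref{eq:C4}, this term is at most $\sqrt{2K^2D_k/Z_1}$ in modulus. Since $1+K\le2K^2$, summing the $m$ terms and applying Cauchy--Schwarz once more proves Eq.~\eqref{eq:C1}.

\paragraph{Variance decomposition}
Reveal the bits in order. By the law of total variance,
\[
\bar Z\,\mathrm{Var}(g)=\sum_{e=1}^m\ \sum_{x_1,\dots,x_{e-1}}\frac{Z_0Z_1}{Z_0+Z_1}(\bar g_1-\bar g_0)^2,
\]
where $Z_b$ and $\bar g_b$ now refer to the subcube with $x_1,\dots,x_{e-1}$ fixed. Apply Eq.~\eqref{eq:C1} in each subcube. For a given $e$ the subcubes have disjoint edges, so
\[
\bar Z\,\mathrm{Var}(g)\le2K^2m^2\sum_kD_k .
\]
The Dirichlet form of the chain is $\sum_kD_k/(m\bar Z)$. Its gap is therefore at least $1/(2K^2m^3)=\delta^4/(32m^3)$. Each $\pi_k$ is obtained by fixing bits, so the same bound applies to it. This proves Theorem \ref{thm:gap}. \qed

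\section{Accuracy and cost of the protocol}\label{app:end}

Let $p_k=\pi_k(x_k=0)$. A telescoping product gives $\bar Z=w(0)\prod_k(1-\theta_k)/p_k$, and (D) gives $p_k\ge1/(1+K)$. The bounds $\delta^n\le\rho_C\le1$ imply $\pi_k(0)\ge2^{-m}\delta^{2n}$.

The transition operator is an average of orthogonal projections, so its spectrum is non-negative. After $r$ steps from $x=0$, the total variation distance from $\pi_k$ is then at most $\pi_k(0)^{-1/2}e^{-\lambda r}$, where $\lambda$ is the gap \cite{LevinPeres}. Thus
\[
\mathcal O\big(K^2m^3[m+n\ln(1/\delta)+\ln(mK/\varepsilon)]\big)
\]
steps reduce this distance below $\varepsilon/(40m(1+K))$. By the Chernoff bound, $\mathcal O(Km^2\varepsilon^{-2}\ln(2m/\eta))$ independent runs give $\hat p_k$ with relative error at most $\varepsilon/(20m)$, except with probability $\eta/m$. With probability at least $1-\eta$, $\hat Z$ is then within a factor $e^{\varepsilon/10}$ of $\bar Z$.

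Combining this with Eqs.~\eqref{eq:A1} and \eqref{eq:A3}, the error is at most
\[
(e^{3\varepsilon/10}-1)\|\rho_p\|_\sigma\|\rho_q\|_\sigma\le\varepsilon\|\rho_p\|_\sigma\|\rho_q\|_\sigma .
\]
Once the propagators of the bins are known, each step costs $\mathcal O(N_tn^3)$ operations. The quantities $N_t$, $m$ and $K$ are polynomial in the stated parameters. This proves Theorem \ref{thm:main}. \qed

\section{Hardness for two-mode flips}\label{app:hard}

There is a constant $\beta>0$ such that it is NP-hard to estimate the independence number $\alpha$ of a cubic graph with $N$ vertices to additive error $\beta N$ \cite{Chlebik}.

Give each vertex $v$ an occupied home mode $c_v$. For each edge $e$ incident to $v$, give it also a block of $b$ empty modes, the first of which is $c_{v,e}$. There are $n=(1+3b)N$ modes. The swap $\mathsf S_{v,e}$ of $c_v$ and $c_{v,e}$ is the phase flip of the mode $(c_v-c_{v,e})/\sqrt2$.

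For each edge $e=uv$ in turn, apply $\mathsf S_{u,e}$, and then apply $\mathsf S_{u,e}\mathsf S_{v,e}$ with probability $1/2$. Up to Gaussian changes of basis, the second operation is a two-mode flip. The net effect is that exactly one of the two swaps acts. Finally, apply a Fourier transform in each block and flip every block mode independently with probability $1/2$.

Let $x$ record the choices on the $3N/2$ edges. The particle of $v$ stays at home precisely when none of its three swaps acts. These vertices form an independent set $\mathcal A(x)$. Every other particle ends uniformly distributed over one block. Given $x$, the output $\rho_x$ is thus a uniform mixture of $b^{N-|\mathcal A(x)|}$ Fock states, and $\Tr\rho_x\rho_{x'}\le b^{\alpha-N}$.

Equality holds for $x'=x$ when $\mathcal A(x)$ is a maximum independent set. Such an $x$ exists, because on each edge we can choose a swap at an endpoint outside that set. The pair $(x,x)$ has probability $8^{-N}$, so
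\[
8^{-N}b^{\alpha-N}\le\Tr\rho^2\le b^{\alpha-N}.
\]
An estimate of the purity within a factor $e^{cn}$ therefore determines $\alpha$ to within $N[\ln8+c(1+3b)]/\ln b$. This is below $\beta N$ if we first choose the constant $b$ large and then $c$ small. This proves Proposition \ref{prop:hard}. \qed

\end{appendices}

\end{document}
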